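\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Pro}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\x}{\mathsf x}
\newcommand{\g}{\mathfrak g^{\mathfrak m}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Di}{\mathfrak D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\hsigma}{\underline{\sigma}}
\newcommand{\hxi}{\underline{\xi}}
\newcommand{\heps}{\underline{\varepsilon}^{\vee}}

\begin{document}
\title[Zeta elements in low depth]{Zeta elements in low depth and a fixed point for two symmetric groups}
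\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Brown's formulae for the zeta elements $\sigma_{2n+1}$ in depths up to four, in genus zero and in genus one, and for a rational associator in depths up to three. The only input is the standard theory of motivic multiple zeta values. The cohomology of $\mathrm{GL}_3(\Z)$, on which the original proof depends through a theorem of Goncharov, is replaced by a short fixed point argument. The top depth of each formula is read off from the symmetry $z\mapsto 1/z$.
\end{abstract}
\maketitle

\section{Introduction}

The point of this paper is that the explicit formulae of \cite{Br} can be deduced from the usual relations between motivic multiple zeta values by elementary algebra. We state the result first in genus zero and then in genus one.

\subsection{The case of $\Pro^1\backslash\{0,1,\infty\}$}
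Let $\g$ be the graded Lie algebra of the unipotent part of the Galois group of mixed Tate motives over $\Z$. We identify it with its image in the free Lie algebra $\LL(\x_0,\x_1)$, equipped with the Ihara bracket $\{\ ,\ \}$. The \emph{weight} of a word is its length, its \emph{depth} is its degree in $\x_1$, and $D^r$ stands for terms of depth $\geq r$. Words are encoded by monomials:
\begin{equation}\label{words}
\x_0^{i_0}\x_1\x_0^{i_1}\cdots\x_1\x_0^{i_r}=y_0^{i_0}y_1^{i_1}\cdots y_r^{i_r}\ .
\end{equation}
The bracket and the linearised Ihara action $\circ$ then extend to functions with poles (\S\ref{sectIhara}). We write $\ad f=\{f,\ \}$ and $e^f\circ g=g+f\circ g+\frac12 f\circ(f\circ g)+\cdots$.

A function $f(x)$ is placed in depth one by setting $x=y_1-y_0$, and $f_{ij}$ means $f(y_j-y_i)$. Let
$$s=\frac1{2x}\ ,\qquad t=\frac14\coth\frac x2\ ,\qquad \beta_{-1}=\frac{1}{12\,x^{2}}\ ,\qquad \beta_n=\frac{B_{2n}}{(2n)!}\,x^{2n}\quad(n\geq1)\ ,$$
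where the $B_{2n}$ are Bernoulli numbers. In depth two, put
$$\tilde s=\tfrac13 s_{02}(s_{01}-s_{12})\ ,\qquad \tilde t=\tfrac13 t_{02}(t_{01}-t_{12})\ ,\qquad C=\sum_{n\geq1}\frac1{2n}\{\beta_{-1},\beta_n\}\ .$$
Finally let $\hxi_{2n+1}=e^{\ad s}e^{\ad\tilde s}\beta_n$. By the Baker--Campbell--Hausdorff formula, these agree modulo $D^5$ with the polar elements of \cite[\S5]{Br}, in the normalisation called heretical there.

\begin{thm}[Brown]\label{thmmain}
\begin{enumerate}
\item There are generators $\hsigma^c_3,\hsigma^c_5,\ldots$ of $\g$ such that, for all $n\geq2$,
\begin{equation}\label{sigmaformula}
\hsigma^c_{2n+1}\equiv\hxi_{2n+1}+\sum_{\substack{j+k=n\\ j,k\geq1}}\frac1{2k}\{\hxi_{2j+1},\{\hxi_{2k+1},\hxi_{-1}\}\}\pmod{D^5}\ .
\end{equation}
\item There is a rational associator $\tau$ such that
\begin{equation}\label{tauformula}
\tau\equiv e^{s}\circ\big(e^{\tilde s+C-\tilde t}\circ(e^{-t}\circ1)\big)\pmod{D^4}\ .
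\end{equation}
It has even weights only, and its coefficients satisfy all relations between motivic multiple zeta values. The generating series $Z$ of multiple zeta values equals $e^g\circ\tau(2\pi i\,\x_0,2\pi i\,\x_1)$ for some $g$ in the completion of $\g\otimes\R$.
\end{enumerate}
\end{thm}

The last sentence is the sense in which $\tau$ gives the coefficients of the powers of $\pi$ in $Z$. Formula \eqref{tauformula} is a factorised form of the one in \cite[\S7]{Br}; see remark \ref{remtau}.

\subsection{The case of the first-order Tate curve}
Hain's morphism $\phi$ from the completion of $\LL(\x_0,\x_1)$ to that of $\LL(a,b)$ is given by
$$\phi(\x_0)=a-\tfrac12[b,a]+\tfrac1{12}[b,[b,a]]+\cdots\ ,\qquad\phi(\x_1)=[a,b]\ ,$$
where the $r$-fold bracket with $b$ has coefficient $B_r/r!$. An element $\sigma\in\g$ of weight $w$ acts in genus zero by the derivation $\delta_\sigma:\x_0\mapsto[\x_0,\sigma]$, $\x_1\mapsto0$. It acts in genus one by a derivation $i_1(\sigma)$ which raises the degree in $a$ by $w$ and satisfies $i_1(\sigma)\phi=\phi\,\delta_\sigma$ \cite{HM}.

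Let $\varepsilon^\vee_{2n+2}$ be the derivation of degree one in $b$ which kills $[a,b]$ and sends $a$ to $[a,[a,\ldots,[a,b]\ldots]]$, with $2n+2$ letters $a$. Put $\heps_0=\frac1{12}\varepsilon_0^\vee$, and $\heps_{2n+2}=\frac{B_{2n}}{(2n)!}\varepsilon^\vee_{2n+2}$ for $n\geq1$.

\begin{thm}[Brown]\label{thmell}
For $n\geq2$, modulo derivations of degree $\geq5$ in $b$,
$$i_1(\hsigma^c_{2n+1})\equiv\heps_{2n+2}+\sum_{\substack{j+k=n\\ j,k\geq1}}\frac1{2k}\,[\heps_{2j+2},[\heps_{2k+2},\heps_0]]\ .$$
\end{thm}

\subsection{Remarks on the proof and on earlier work}
As in \cite{Br}, each formula is compared with a genuine motivic element, and the discrepancy is absorbed by commutators. There are two simplifications.

\subsubsection{Commutators in depth three}
The deep ingredient of the original proof is Goncharov's theorem that triple commutators span the solutions of the linearised double shuffle equations in depth three. Goncharov \cite{G1,G2} obtains it by comparing his modular complex with the Voronoi complex and computing the cohomology of $\mathrm{GL}_3(\Z)$. A related spanning theorem in genus one has recently been proved by Cao, Li and Zhou \cite{CLZ}, using a Hilbert series and a rank calculation in characteristic two.

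We prove the spanning statement directly in \S\ref{sectls}. A linear form which kills all commutators defines affine actions of two symmetric groups on four letters, and we find a common fixed point by solving a pair of difference equations. No dimensions are computed, and in particular we do not recover Goncharov's dimension formula.

\subsubsection{The top depth}
The symmetry $z\mapsto1/z$ forces zeta elements and even associators to have the shapes \eqref{sigmaformula} and \eqref{tauformula}, up to one unknown term (\S\ref{sectparity}). Thus nothing needs to be checked in depth four for $\hsigma^c_{2n+1}$, or in depth three for $\tau$. This removes the depth three double shuffle and residue computations for $\tau$, whose details are left out in \cite{Br}. We also need neither the depth-parity theorem nor an extension of Racinet's theorem to rational functions.

\subsubsection{Sources}
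The formulae, the residue calculation of \S\ref{sectpoles} and the method of \S\ref{sectell} are Brown's. Polar solutions obtained by conjugation go back to Ecalle \cite{Ec}; see \cite{MT,FHK} for comparisons. The dihedral symmetry used in \S\ref{sectls} is due to Goncharov, the description of the bracket as a dihedral average is in \cite{BrDepth}, and Ihara and Ochiai \cite{IO} study the same equations by means of reflection groups. The fixed point argument is a concrete form of the vanishing of $H^1$ for $\mathrm{SL}_3(\Z)$. It was suggested by Goncharov's proof, by Soul\'e's description of this group through its finite subgroups \cite{So}, and by Steinberg's use of elementary matrices \cite{St}, but it uses none of their results. That parity theorems follow from inversion or from the associator equations is known; see Panzer \cite{Pa} and Jarossay \cite{Ja}.

\section{Reminders on power series and motivic relations}

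\subsection{Commutative power series}
Let $\M$ be the product, over all depths $r\geq0$, of the spaces $\Q[[y_0,\ldots,y_r]][\prod_{i<j}(y_i-y_j)^{-1}]$. It is an algebra for
$$(fg)(y_0,\ldots,y_{r+q})=f(y_0,\ldots,y_r)\,g(y_r,\ldots,y_{r+q})\ ,$$
and \eqref{words} identifies $\A=\Q\langle\langle\x_0,\x_1\rangle\rangle$ with the subalgebra of elements without poles. In depth $r$ we have $[\x_0,g]=(y_0-y_r)g$, so $[\x_0,\ ]$ is bijective in each positive depth.

We write $g^{(r)}$ for the component of depth $r$, and $g_{021}$ for $g(y_0,y_2,y_1)$, and so on. In positive depths, Lie series are invariant under simultaneous translation of the $y_i$, as are group-like series with no term in $\x_0$. They are therefore functions of the differences $u_i=y_i-y_{i-1}$.

\subsection{Ihara bracket}\label{sectIhara}
For $f,g\in\M$ of depths $r\geq1$ and $q\geq0$, put
\begin{multline}\label{deltadef}
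\delta_fg=\sum_{i=0}^qf(y_i,\ldots,y_{i+r})\big(g(y_0,\ldots,y_i,y_{i+r+1},\ldots,y_{r+q})\\
-g(y_0,\ldots,y_{i-1},y_{i+r},\ldots,y_{r+q})\big)\ .
\end{multline}
This is a derivation of $\M$, with $\delta_f\x_0=[\x_0,f]$ and $\delta_f\x_1=0$. Set
$$f\circ g=\delta_fg+fg\ ,\qquad\{f,g\}=f\circ g-g\circ f\ .$$
Then
\begin{equation}\label{deltabracket}
[\delta_f,\delta_g]=\delta_{\{f,g\}}\ .
\end{equation}
For polynomials, one checks this on $\x_0$ and $\x_1$. The general case follows by \emph{interpolation}: we may assume that the arguments are homogeneous rational functions, and at a general point the identity involves only finitely many of their values, which can be matched by polynomials.

If $f$ has depth one and $g$ has depth $r-1$, the definition reads
\begin{equation}\label{bracket}
\{f,g\}=\sum_{i=0}^{r-1}f_{i,i+1}\big(g_{\widehat{i+1}}-g_{\widehat{i}}\big)+f_{0r}\big(g_{\widehat0}-g_{\widehat r}\big)\ ,
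\end{equation}
where a hat marks the omitted variable. This vanishes if $f$ is constant.

\subsection{Double shuffle equations}
For $g$ of depth two and $h$ of depth three, let
$$Sg=g_{012}+g_{021}\ ,\qquad Sh=h_{0123}+h_{0213}+h_{0231}\ ,$$
$$Jg=\frac{g_{013}-g_{023}}{y_2-y_1}+\frac{g_{021}-g_{023}}{y_3-y_1}\ .$$
For translation-invariant functions, define $S'$ in the same way as $S$, but permuting $u_1,u_2,u_3$ instead of $y_1,y_2,y_3$. The \emph{linearised equations} are $Sf=S'f=0$.

Lie polynomials are killed by $S'$ and are closed under $\{\ ,\ \}$. Every polynomial in $u_1$, and every antisymmetric polynomial in $u_1,u_2$, is a Lie polynomial. Hence, by interpolation, for translation-invariant $f,f'$ of depth one and $g$ of depth two, with poles allowed,
\begin{equation}\label{shuffleclosed}
S'\{f,f'\}=0\ ,\qquad\hbox{and}\qquad S'\{f,g\}=0\quad\hbox{if}\quad S'g=0\ .
\end{equation}
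Note that $S'\tilde s=S'\tilde t=0$.

\subsection{Motivic input}\label{sectinput}
Our convention is that $\x_1\x_0^{n_1-1}\cdots\x_1\x_0^{n_r-1}$ has coefficient $\sum_{0<k_1<\cdots<k_r}k_1^{-n_1}\cdots k_r^{-n_r}$ in $Z$. Let $\TT\subset\A$ be the set of series $\sum_w\chi(\zeta^{\mathfrak m}(w))\,w$, where $\chi$ is a homomorphism from the algebra of motivic multiple zeta values to $\Q$ which vanishes in odd weights and sends $\zeta^{\mathfrak m}(2)$ to $-\frac1{24}$. We use the following standard facts, and no others.

\smallskip
(A) \cite{DG,BrMTZ}. For each $n\geq1$, $\g$ contains an element $\hsigma_{2n+1}$ of weight $2n+1$ whose component of depth one is $\beta_n$. Any such family generates $\g$ freely. We fix one.

\smallskip
(B) \cite[5.20]{DG}, \cite[\S2.3]{BrMTZ}. The set $\TT$ is non-empty. It is stable under $\tau\mapsto e^g\circ\tau$ whenever $g$ lies in the completion of $\g$ and has even weights only. For every $\tau\in\TT$, the series $Z$ has the form stated in theorem \ref{thmmain}(2).

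\smallskip
(C) \emph{Associator relations} \cite[\S5]{Dr}, \cite[Ch.~25]{An}. For $\tau\in\TT$, the series $\Phi(z_0,z_1)=\tau(z_0,-z_1)^{-1}$ is a Drinfeld associator. In particular $\Phi(z_1,z_0)=\Phi(z_0,z_1)^{-1}$ and, if $z_0+z_1+z_\infty=0$,
\begin{equation}\label{hexagon}
e^{z_0/2}\,\Phi(z_\infty,z_0)\,e^{z_\infty/2}\,\Phi(z_1,z_\infty)\,e^{z_1/2}\,\Phi(z_0,z_1)=1\ .
\end{equation}
Let $\iota$ be the automorphism $\x_0\mapsto\x_1-\x_0$, $\x_1\mapsto\x_1$ of $\A$, which is induced by $z\mapsto1/z$. Every $\sigma\in\g$ satisfies Drinfeld's relation \cite[Proposition 5.7]{Dr}
\begin{equation}\label{special}
\iota[\x_0,\sigma]=-[\x_0,\sigma]\ .
\end{equation}

\smallskip
(D) \emph{Double shuffle relations} \cite{Ra,Fu}. If $\sigma\in\g$ has weight $\geq5$, then
\begin{equation}\label{dssigma}
S'\sigma^{(3)}=0\ ,\qquad S\sigma^{(3)}=J\sigma^{(2)}\ .
\end{equation}
If $\tau\in\TT$ and $\theta=\tau^{(1)}$, then
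\begin{equation}\label{dstau}
S'\tau^{(2)}=\theta_{01}\theta_{12}\ ,\qquad S\tau^{(2)}=\theta_{01}\theta_{02}+\frac{\theta_{01}-\theta_{02}}{y_2-y_1}-\frac1{24}\ .
\end{equation}

\section{The linearised equations via a fixed point}\label{sectls}

In this section all functions are translation invariant, and \emph{even} means of even total degree. We give a direct proof of the following theorem.

\begin{thm}[Zagier \cite{Za} in depth two, Goncharov \cite{G1,G2} in depth three]\label{thmspan}
The polynomial solutions of the linearised equations in depth two are spanned by the $\{\beta_i,\beta_j\}$. The even polynomial solutions in depth three are spanned by the $\{\beta_i,\{\beta_j,\beta_k\}\}$. Here $i,j,k\geq1$.
\end{thm}

Since brackets with a constant vanish, we may use arbitrary even polynomials in place of the $\beta_i$. We write $(ij)$ for the transposition of $y_i$ and $y_j$.

\subsection{Depth two}\label{sectdepth2}
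Here the transposition $(u_1u_2)$ equals $-(02)$. Suppose that $g$ changes sign under $(u_1u_2)$ and under one of $(01)$, $(12)$. The product of these two substitutions fixes $g$ and has cube $-1$. So $g$ is even, and hence alternating in $y_0,y_1,y_2$. In particular the solutions in depth two, with or without poles, are the even alternating functions. If $f,f'$ are even of depth one, then by \eqref{bracket} $\{f,f'\}$ is the antisymmetrisation of $f_{01}f'_{02}$, and so is a solution.

Let $\lambda$ be a linear form, on the polynomials of a given even degree, which kills all these brackets. To show that it kills all solutions we may suppose that $\lambda$ is alternating. It then kills every $f_{01}f'_{02}$. View $\lambda$ as a polynomial in the basis $e_1,e_2$ dual to $y_1-y_0$, $y_2-y_0$. It is odd in $e_2$, and it changes sign under $(02):e_2\mapsto-e_1-e_2$. It is therefore invariant under $e_2\mapsto e_2+e_1$, hence independent of $e_2$, hence zero. This proves the theorem in depth two.

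\subsection{Dihedral symmetry in depth three}
Functions of depth three live on the space $E=\Q^4/\Q(1,1,1,1)$, which is spanned by the coordinate vectors $e_0,\ldots,e_3$, with $\sum e_i=0$. Put $u_0=y_0-y_3$. The group $\mathrm{GL}(E)/\{\pm1\}$ acts on even functions. It contains the group $\Sy$ of permutations of $y_0,\ldots,y_3$ and the group $\Sy'$ of permutations of $u_0,\ldots,u_3$. The dihedral group $\Di\subset\Sy$ of the square $0123$ lies in both. Indeed, rotating the $y_i$ rotates the $u_i$, and modulo $\pm1$
\begin{equation}\label{dihedral}
(13)=(u_0u_1)(u_2u_3)\ ,\qquad(01)(23)=(u_0u_2)\ .
\end{equation}
Let $\alpha=(01)\in\Sy$ and $\alpha'=(u_1u_2)\in\Sy'$. Both fix $u_3$, and they act on $u_1,u_2$ as in \S\ref{sectdepth2}. Hence $(\alpha\alpha')^6=1$.

\begin{lem}\label{lemdihedral}
The following statements hold with poles allowed.
\begin{enumerate}
\item An even function $h$ of depth three solves the linearised equations if and only if it is $\Di$-invariant and its sums over $\Sy$ and over $\Sy'$ vanish.
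\item If $f$ is even of depth one and $g$ is a solution in depth two, then
\begin{equation}\label{average}
\{f,g\}=\sum_{\gamma\in\Di}\gamma\,(f_{23}\,g_{012})\ ,
\end{equation}
and this is a solution in depth three.
\end{enumerate}
\end{lem}

\begin{proof}
Subtracting from $Sh=0$ its image under $(13)$ gives $(13)h=h$. Likewise $S'h=0$ gives invariance under $(u_1u_3)=(03)(12)$. These two elements generate $\Di$. For a $\Di$-invariant $h$, the two sums are $8Sh$ and $8S'h$. This proves (1).

Equation \eqref{average} is \eqref{bracket}, since $f$ is even and $g$ is alternating. The function $f_{23}g_{012}$ changes sign under $\alpha$ and under $\alpha'$, so both of its sums vanish.
\end{proof}

\subsection{Two affine actions}
Fix an even degree $d>0$; there are no non-zero constant solutions. The dual of the space of homogeneous polynomials of degree $d$ on $E$ is $W=\mathrm{Sym}^dE$. Let $\lambda\in W$ kill all the $\{\beta_i,\{\beta_j,\beta_k\}\}$ of degree $d$. We must show that it kills every solution. As solutions are $\Di$-invariant, we may average and assume that $\lambda$ is $\Di$-invariant.

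Take a polynomial of degree $d$ which changes sign under $\alpha$ and $\alpha'$, and expand it in powers of $u_3$. By \S\ref{sectdepth2} the coefficients are combinations of the $\{\beta_j,\beta_k\}$, and so only even powers of $u_3$ occur. By \eqref{average}, $\lambda$ kills this polynomial. Thus $\lambda$ annihilates the intersection of the $(-1)$-eigenspaces of $\alpha$ and $\alpha'$, which means that
\begin{equation}\label{split}
\lambda=p+p'\ ,\qquad\hbox{with}\quad\alpha p=p\ ,\quad\alpha'p'=p'\ .
\end{equation}

Now let $\Sy$ act linearly on $W$, and let $\gamma\in\Sy'$ act by the affine map $v\mapsto\lambda+\gamma(v-\lambda)$. The two actions agree on $\Di$.

\begin{prop}\label{propfixed}
These actions of $\Sy$ and $\Sy'$ have a common fixed point $v$.
\end{prop}

This implies theorem \ref{thmspan}. For then $\lambda=v+(\lambda-v)$ is the sum of an $\Sy$-invariant and an $\Sy'$-invariant linear form, and each of these kills all solutions by lemma \ref{lemdihedral}(1).

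\subsection{Proof of proposition \ref{propfixed}}
Let $m_{02}$ be the affine involution by which $(u_0u_1)$ acts. It commutes with $(13)$, by \eqref{dihedral}, so we can define $m_{\pi(0)\pi(2)}=\pi m_{02}\pi^{-1}$ for $\pi\in\Sy$. In particular $m_{i,i+2}$ is the action of $(u_iu_{i+1})$, with indices modulo $4$. Since $(u_0u_1)$ replaces $y_0$ by $y_1+y_3-y_0$, the linear part of $m_{ij}$ is induced, after a change of overall sign, by
\begin{equation}\label{linearpart}
e_i\mapsto e_i\ ,\qquad e_j\mapsto-e_j\ ,\qquad e_k\mapsto-e_k-e_i\quad(k\neq i,j)\ .
\end{equation}
Whenever $\{i,j,k,l\}=\{0,1,2,3\}$ we have
\begin{equation}\label{relations}
m_{ij}m_{ji}=(kl)\ ,\qquad m_{ij}m_{kl}m_{ij}=(ik)(jl)\ ,\qquad\big((ik)\,m_{ij}\big)^6=1\ .
\end{equation}
By symmetry it is enough to check one case of each. The first two are \eqref{dihedral}. For the third, \eqref{split} says that $(01)$ and $m_{13}$ both fix $p$, and we know that $(\alpha\alpha')^6=1$. The third relation can be rewritten as $(m_{kj}m_{ij})^3=1$, or again as
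\begin{equation}\label{braid}
m_{ij}m_{kj}m_{ij}\quad\hbox{commutes with}\quad(ik)\ .
\end{equation}

Let $\Gamma_i$ be the group generated by the three $m_{ij}$ with $j\neq i$. We shall use the following remark three times.
\begin{itemize}
\item[$(*)$] If an affine map of finite order preserves a line, and its linear part fixes a direction vector of the line, then it fixes the line pointwise.
\end{itemize}

\smallskip
\emph{Step 1. The fixed points of $\Gamma_i$ form a line $L_i$ with direction $e_i^d$.}
We may take $i=0$. By \eqref{relations}, the element $(12)m_{10}=(12)(23)m_{01}$ has order dividing six. Its cube is the product of $m_{01},m_{02},m_{03}$ in some order. So this product has square one, and by conjugating and inverting, the same holds in every order. It follows that
$$T_1=m_{03}m_{01}\qquad\hbox{and}\qquad T_2=m_{03}m_{02}$$
commute. Conjugation by $m_{03}$ inverts each of them. By \eqref{linearpart}, the linear part of $T_j$ sends $e_j$ to $e_j+e_0$ and fixes the other two of $e_0,e_1,e_2$.

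Set $e_0=1$, so that $W$ becomes the space of polynomials of degree $\leq d$ in $e_1,e_2$. Our three affine maps extend to $\Q[e_1,e_2]$ by the same formulae, and $m_{03}$ still inverts $T_1$ and $T_2$. We have $T_jv=v+\Delta_jv+c_j$, where $c_j\in W$ and $\Delta_j$ is the forward difference in $e_j$. Commutativity says that $\Delta_1c_2=\Delta_2c_1$. Hence the equations
$$\Delta_1v=-c_1\ ,\qquad\Delta_2v=-c_2$$
have a solution of degree $\leq d+1$, unique up to a constant: solve the first, then correct by a polynomial in $e_2$. As $m_{03}v$ is another solution, $m_{03}v-v$ is constant. But $m_{03}$ changes the sign of the terms of the odd degree $d+1$. These terms therefore vanish, and $v\in W$. So $T_1$ and $T_2$ fix exactly a line in $W$, with direction $e_0^d$. By $(*)$, $m_{03}$ fixes it pointwise.

\smallskip
The stabiliser of $0$ in $\Sy$ normalises $\Gamma_0$, so it fixes $L_0$ pointwise by $(*)$. We can thus choose points $v_i\in L_i$ such that $\pi v_i=v_{\pi(i)}$ for all $\pi\in\Sy$.

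\smallskip
\emph{Step 2. The map $T_2$ fixes $v_1$.}
By \eqref{relations}, the group $m_{02}\Gamma_1m_{02}$ is generated by
$$m_{02}m_{13}m_{02}=(01)(23)\ ,\qquad m_{02}m_{10}m_{02}=m_{20}m_{30}m_{20}\ ,\qquad m_{02}m_{12}m_{02}\ .$$
The transposition $(23)$ commutes with the first generator, and with the second by \eqref{braid}. The third commutes with $(01)$ by \eqref{braid}, so conjugating it by $(23)$ is the same as conjugating it by the first. Hence $(23)$ normalises this group and preserves its fixed line $m_{02}L_1$, whose direction is $(e_0+e_1)^d$. By $(*)$,
$$m_{02}v_1=(23)\,m_{02}v_1=m_{03}\,(23)\,v_1=m_{03}v_1\ .$$

\smallskip
\emph{Step 3.}
As $T_2$ fixes both $v_0$ and $v_1$, their difference is invariant under $e_2\mapsto e_2+e_0$. It is therefore a homogeneous polynomial $Q(e_0,e_1)$. By symmetry $v_i-v_j=Q(e_i,e_j)$ for all $i\neq j$, whence
$$Q(e_0,e_1)=Q(e_0,e_2)-Q(e_1,e_2)\ .$$
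Setting $e_2=0$ gives $Q(e_0,e_1)=c\,(e_0^d-e_1^d)$ for some $c\in\Q$. Thus $v=v_i-c\,e_i^d$ does not depend on $i$, and is fixed by $\Sy$. It lies on every $L_i$, so it is fixed by all the $m_{ij}$, and hence by $\Sy'$. \qed

\section{Parity via the symmetry $z\mapsto1/z$}\label{sectparity}

\begin{prop}\label{propparity}
\begin{enumerate}
\item If $\sigma\in\g$ has odd weight, then $e^{-\ad s}\sigma$ has components in odd depths only.
\item If $\tau\in\TT$, then $\tau\equiv e^s\circ(e^\kappa\circ(e^{-t}\circ1))\pmod{D^4}$ for some $\kappa\in\M$ of depth two.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{deltadef} we have $\delta_s\x_0=-\frac12\x_1$ and
$$\delta_te^{\x_0}=t_{01}(e^{y_0}-e^{y_1})=-\tfrac14(e^{\x_0}\x_1+\x_1e^{\x_0})\ .$$
So both derivations preserve $\A$, and
$$e^{-\delta_s}(\x_0)=\x_0+\tfrac12\x_1\ ,\qquad e^{\delta_t}(e^{\x_0})=e^{-\x_1/4}e^{\x_0}e^{-\x_1/4}\ .$$
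Let $\nu$ be the automorphism $\x_i\mapsto-\x_i$. Then $e^{-\delta_s}\iota\nu\,e^{\delta_s}$ fixes $\x_0$ and negates $\x_1$. Consequently, if $\iota\nu w=w$ then $e^{-\delta_s}w$ has even depths only, and if $\iota\nu w=-w$ it has odd depths only.

(1) The element $w=[\x_0,\sigma]$ satisfies $\nu w=w$, and $\iota w=-w$ by \eqref{special}. By \eqref{deltabracket}, $e^{-\delta_s}w=e^{-\delta_s}\delta_\sigma e^{\delta_s}\x_0=[\x_0,e^{-\ad s}\sigma]$, and the claim follows.

(2) Take $z_0=\x_0$ and $z_1=-\x_1$, so that $\iota$ exchanges $z_0$ and $z_\infty$. Equation \eqref{hexagon} becomes
$$\Phi(z_0,z_\infty)=e^{z_\infty/2}\,\iota(\tau)\,e^{-\x_1/2}\,\tau^{-1}e^{\x_0/2}\ .$$
The left-hand side is inverted by $\iota$. Writing this out for the right-hand side gives $\iota(Y)Y=1$, where
$$Y=e^{-\x_1/4}\,\tau^{-1}e^{\x_0}\tau\,e^{-\x_1/4}\ .$$
Also $\nu(Y)=Y^{-1}$, because $\nu\tau=\tau$. So $\iota\nu$ fixes $\log Y=Ae^{\delta_t}(\x_0)$, where $A$ is the automorphism $\x_0\mapsto\tau^{-1}\x_0\tau$, $\x_1\mapsto\x_1$. Therefore $e^{-\delta_s}Ae^{\delta_t}(\x_0)$ has even depths only, and is congruent modulo $D^4$ to $\x_0+[\x_0,\kappa]$ for some $\kappa$ of depth two. All these automorphisms fix $\x_1$, so
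$$\tau^{-1}\x_0\tau\equiv e^{\delta_s}e^{\delta_\kappa}e^{-\delta_t}(\x_0)\pmod{D^4}\ .$$
Let $\Lambda(h)=e^s\circ(e^\kappa\circ(e^{-t}\circ h))$ and $F=\Lambda(1)$. The identities $f\circ(\x_0h)=\x_0(f\circ h)$ and $f\circ(gh)=(f\circ g)h+g\,\delta_fh$ give
$$\x_0F=\Lambda(\x_0)=F\,e^{\delta_s}e^{\delta_\kappa}e^{-\delta_t}(\x_0)\ .$$
Thus $F\tau^{-1}$ commutes with $\x_0$ modulo $D^4$. Its depth zero term is $1$, so $F\equiv\tau$.
\end{proof}

\section{Zeta elements in depths $\leq4$}\label{sectzeta}

For $p=s$ or $t$, we have the addition law and its consequence
\begin{equation}\label{addition}
p_{12}(p_{01}-p_{02})=p_{01}p_{02}-c_p\ ,\qquad S\tilde p=p_{01}p_{02}-\tfrac13c_p\ ,
\end{equation}
where $c_s=0$ and $c_t=\frac1{16}$.

\subsection{Polar solutions}

\begin{lem}\label{lempolar}
If $f$ is even of depth one, then $\xi=e^{\ad s}e^{\ad\tilde s}f$ satisfies \eqref{dssigma}.
\end{lem}

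\begin{proof}
We have $\xi^{(2)}=\{s,f\}$ and $\xi^{(3)}=\frac12\{s,\{s,f\}\}+\{\tilde s,f\}$. So $S'\xi^{(3)}=0$ by \eqref{shuffleclosed}.

For the other equation, treat $y_0$ as a constant. Let $\partial_g$ be $\delta_g$ acting in the remaining variables, which amounts to omitting the term $i=0$ of \eqref{deltadef}. It is a derivation for the product $g\times h=g(y_0,y_1,\ldots,y_r)h(y_0,y_{r+1},\ldots,y_{r+q})$, and $g\circ h=\partial_gh+g\times h$. In this proof, square brackets of functions are commutators for $\times$. Put
$$\mu=[s,f]-\partial_fs\ ,\qquad\mu'=\tfrac12\partial_ss-\tilde s\ .$$
Then $S\mu=0$ because $f$ is even, and $S\mu'=0$ by \eqref{addition}. We have $\xi^{(2)}=\partial_sf+\mu$. Since $\partial_{\{s,f\}}=\partial_s\partial_f-\partial_f\partial_s$ by \eqref{deltabracket},
$$\{s,\xi^{(2)}\}=\partial_s^2f+\partial_s\mu+[s,\mu]+\partial_f\partial_ss+\big([s,\partial_sf]-\partial_s\partial_fs\big)\ ,$$
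and the term in parentheses equals $\partial_s\mu+[f,\partial_ss]$. Hence
$$\xi^{(3)}=\big(\tfrac12\partial_s^2+\partial_{\tilde s}\big)f+\partial_s\mu+\partial_f\mu'+\tfrac12[s,\mu]+[f,\mu']\ .$$

Let $g$ have depth one, and let $h$ have depth two with $Sh=0$. Then $S[g,h]=0$, and from $\partial_gh=g_{12}(h_{013}-h_{023})+g_{23}(h_{012}-h_{013})$ we get
$$S\partial_gh=(g_{12}-g_{21})(h_{013}-h_{023})+(g_{13}-g_{31})(h_{021}-h_{023})\ .$$
This is $Jh$ for $g=s$, and zero for $g=f$. So $S$ sends the last four terms of $\xi^{(3)}$ to $J\mu$.

For the first term, let $f[i,j]$ and $f[1,2,3]$ be the divided differences of $y\mapsto f(y-y_0)$ at the points $y_1,y_2,y_3$. Then
$$\partial_sf=-\tfrac12f[1,2]\ ,\qquad\tfrac12\partial_s^2f=\tfrac14f[1,2,3]\ ,\qquad\partial_{\tilde s}f=\tfrac16(s_{21}+s_{23})f[1,3]\ .$$
The six terms of $S\partial_{\tilde s}f$ form three pairs such as $\frac16s_{12}(f[2,3]-f[1,3])=\frac1{12}f[1,2,3]$. So $S$ sends the first term to $(\frac34+\frac14)f[1,2,3]=J\partial_sf$.
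\end{proof}

\subsection{Cancellation of a pole}\label{sectpoles}
The right-hand side of \eqref{sigmaformula} is
\begin{equation}\label{psidef}
\psi_n=e^{\ad s}e^{\ad\tilde s}\eta_n\ ,\qquad\hbox{where}\qquad\eta_n=\beta_n+\sum_{\substack{j+k=n\\ j,k\geq1}}\frac1{2k}\{\beta_j,\{\beta_k,\beta_{-1}\}\}\ .
\end{equation}
In depth $r$, let $\Res$ be the residue in $y_r$ at $y_r=y_0$. All the poles which we meet along this divisor are simple. The functions $s,t$ are odd with residue $\frac12$. We have $C=\{\beta_{-1},\ell\}$, where $\ell=\sum_{n\geq1}\beta_n/2n$ is even with derivative $2(t-s)$. By \eqref{bracket}, the only term of $C$ which is singular along $y_2=y_0$ is $(\ell_{12}-\ell_{01})/12(y_2-y_0)^2$. Therefore
\begin{equation}\label{residues}
\Res\tilde s=\frac s3\ ,\qquad\Res\tilde t=\frac t3\ ,\qquad\Res C=\frac{s-t}6\ ,\qquad\Res\{s,t\}=s-t\ .
\end{equation}

\begin{lem}\label{lempole}
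For $n\geq2$, $\psi_n^{(3)}$ has no pole along $y_3=y_0$.
\end{lem}

\begin{proof}
Let $f=\sum_{n\geq1}\beta_n=2xt-1$. Then $\sum_{n\geq1}\eta_n=f+\{C,f\}$, so that
$$\sum_{n\geq1}\psi_n^{(3)}=\tfrac12\{s,g\}-\{f,\tilde s+C\}\ ,\qquad\hbox{where}\quad g=\{s,f\}\ .$$
For $p$ of depth one, put $f\star p=(f_{01}-f_{12})p_{02}+(f_{12}-f_{02})p_{01}$. Formula \eqref{bracket} shows that $g$ has no poles, and that
$$\Res\{s,g\}=\tfrac12(g_{120}-g_{012})=f\star s\ ,\qquad\Res\{f,\tilde s+C\}=f\star\Res(\tilde s+C)\ .$$
By \eqref{residues} and \eqref{addition}, the total residue is
$$\tfrac16\,f\star t=\tfrac13(y_2-y_1)\big(t_{12}(t_{01}-t_{02})-t_{01}t_{02}\big)=\tfrac1{48}(y_1-y_2)\ .$$
Since $\Res\psi_n^{(3)}$ is homogeneous of degree $2n-1$, it vanishes for $n\geq2$.
\end{proof}

\subsection{Proof of theorem \ref{thmmain}(1)}
Take $\hsigma^c_3=\hsigma_3$. Let $n\geq2$, and let $\sigma\in\g$ be any element of weight $2n+1$ with $\sigma^{(1)}=\beta_n$. By proposition \ref{propparity}(1) and \eqref{psidef}, $e^{-\ad s}(\psi_n-\sigma)$ has odd depths only, and it vanishes in depth one. So $\psi_n-\sigma$ lies in $D^3$, and it lies in $D^5$ as soon as its component $h$ of depth three vanishes.

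Both $\sigma$ and $\psi_n$ satisfy \eqref{dssigma}, the latter by lemmas \ref{lempolar} and \ref{lemdihedral}(2). Hence $h$ is a solution of the linearised equations, of even degree $2n-2$, and is $\Di$-invariant. By lemma \ref{lempole} it has no pole along $y_i=y_j$ when $i,j$ are adjacent vertices of the square. The equation $h_{0123}=-h_{0213}-h_{0231}$ then excludes a pole along $y_0=y_2$, and by rotation along $y_1=y_3$. So $h$ is a polynomial.

By theorem \ref{thmspan}, $h=\sum c_{ijk}\{\beta_i,\{\beta_j,\beta_k\}\}$, with $i+j+k=n-1$. Replacing $\sigma$ by
$$\hsigma^c_{2n+1}=\sigma+\sum c_{ijk}\{\hsigma_{2i+1},\{\hsigma_{2j+1},\hsigma_{2k+1}\}\}\ \in\ \g$$
makes $h$ vanish. These elements generate $\g$ by (A). \qed

\section{Passage to genus one}\label{sectell}

We now prove theorem \ref{thmell}. Embed $\Q\langle\langle a,b\rangle\rangle$ in $\M$ by $a\mapsto\x_0$ and $b\mapsto(y_0-y_1)^{-1}$. The degree in $b$ becomes the depth, and $[a,b]$ becomes $\x_1$. The derivations $\delta_{\beta_n}$ and $\heps_{2n+2}$ agree on $a$ and on $[a,b]$. They therefore agree on $b$, because $[a,\ ]$ is injective in positive depths. By \eqref{deltabracket}, the right-hand side of theorem \ref{thmell} is $\delta_{\eta_n}$.

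We have $\delta_sa=-\frac12[a,b]$ and $\delta_{\tilde s}a=-\frac16(s_{01}-s_{12})=-\frac1{12}[b,[b,a]]$. Since $B_3=0$, the homomorphisms $\phi$ and $\Pi=e^{-\delta_{\tilde s}}e^{-\delta_s}$ agree on $\x_0$ modulo $D^4$. They also agree on $\x_1$, so $\phi-\Pi$ raises the depth by at least four. With $\sigma=\hsigma^c_{2n+1}$, theorem \ref{thmmain}(1) and \eqref{deltabracket} give
$$i_1(\sigma)\phi(\x_0)=\phi\,\delta_\sigma\x_0\equiv\Pi\,\delta_{\psi_n}\x_0=\delta_{\eta_n}\Pi\x_0\equiv\delta_{\eta_n}\phi(\x_0)\pmod{D^5}\ .$$
Suppose that the lowest non-zero component $\varrho$ of $i_1(\sigma)-\delta_{\eta_n}$ had degree $\leq4$ in $b$. Then it would kill $a$, as well as $[a,b]$. So the Lie element $\varrho(b)$ would commute with $a$, and be a multiple of $a$. As $\varrho$ raises the degree in $a$ by $2n+1$, this forces $\varrho=0$, a contradiction. \qed

\section{A rational associator in depths $\leq3$}

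We finally prove theorem \ref{thmmain}(2). Let $F$ be the right-hand side of \eqref{tauformula} and let $\kappa=\tilde s+C-\tilde t$. Then $F^{(1)}=\theta=s-t$, which has no pole, and
\begin{equation}\label{F2}
F^{(2)}=\kappa+\tfrac12s\circ s-s\circ t+\tfrac12t\circ t=\kappa+\tfrac12\theta\circ\theta-\tfrac12\{s,t\}\ .
\end{equation}
For $p,q$ of depth one we have $p\circ q=p_{01}q_{02}+p_{12}(q_{01}-q_{02})$. In particular $S'(\theta\circ\theta)=2\theta_{01}\theta_{12}$, so $S'F^{(2)}=\theta_{01}\theta_{12}$ by \eqref{shuffleclosed}. Next, $SC=0$ by \S\ref{sectdepth2}. Applying \eqref{addition} to the four terms of the middle expression in \eqref{F2} gives
\begin{align*}
SF^{(2)}&=\big(s_{01}s_{02}-t_{01}t_{02}+\tfrac1{48}\big)+2s_{01}s_{02}\\
&\qquad-\big(s_{01}t_{02}+s_{02}t_{01}+2s_{12}(t_{01}-t_{02})\big)+\big(2t_{01}t_{02}-\tfrac1{16}\big)\\
&=\theta_{01}\theta_{02}+2s_{12}(\theta_{01}-\theta_{02})-\tfrac1{24}\ .
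\end{align*}
Thus $F$ satisfies \eqref{dstau}. Moreover $\Res F^{(2)}=(\frac13+\frac16-\frac12)\,\theta=0$, by \eqref{residues}.

Choose any $\tau_0\in\TT$. By proposition \ref{propparity}(2), $\tau_0^{(1)}=\theta$, so $F^{(2)}-\tau_0^{(2)}$ solves the linearised equations. It is alternating and regular along $y_2=y_0$, so it has no poles at all. By theorem \ref{thmspan}, applied in each degree, it equals $\sum c_{ij}\{\beta_i,\beta_j\}$ for some rational $c_{ij}$. Put
$$\tau=e^g\circ\tau_0\ ,\qquad\hbox{where}\qquad g=\sum c_{ij}\{\hsigma_{2i+1},\hsigma_{2j+1}\}\ .$$
Then $\tau\in\TT$ by (B), and $\tau^{(2)}=F^{(2)}$. The unknown term in proposition \ref{propparity}(2) is determined by $\tau^{(2)}$, so it is our $\kappa$, and $\tau\equiv F\pmod{D^4}$. The remaining assertions hold for every element of $\TT$, by (B) and (C). \qed

\begin{rem}\label{remtau}
Modulo $D^4$, formula \eqref{tauformula} can be built in three stages: form $\gamma=e^{-\tilde t}\circ(e^{-t}\circ1)$; apply $e^{\tilde s}$ and then $e^s$; and apply the exponential of $\sum_n\frac1{2n}\{\hxi_{-1},\hxi_{2n+1}\}$. These are the three stages of the construction in \cite[\S7]{Br}. In the version cited, $\gamma^{(3)}$ is printed with the opposite sign. The shuffle equation at $u_1=u_2=u_3$ requires the sign used here.
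\end{rem}

\end{document}
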